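# Online Allocation and Packing with Multiple Predictions

Claude

*Autonomous unpublished manuscript*

## Abstract

Online allocation problems such as bipartite matching and AdWords model the sale of limited resources to demand that arrives over time. We study them when $k$ experts suggest how to serve each request and the algorithm is compared with the best expert in hindsight. Anand, Ge, Kumar, and Panigrahi (ICML 2022) developed this model for covering problems and asked about packing problems, budgeted allocation in particular.

For fractional matching, AdWords with small bids, and Display Ads with large capacities, we show that the optimal ratio is $1-1/e+\Theta(1/\log k)$. Earlier results give only $1-1/e+\Omega(1/k)$. Our algorithm is deterministic, and it earns a $1-1/e-O(1/\log k)$ fraction of the offline optimum whatever the experts suggest. The matching hardness bound holds even if the input is one of $k$ sequences known in advance. For arbitrary packing constraints with preemption, we show that the optimal ratio is $\Theta(\log\log k/\log k)$.

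## 1 Introduction

In online budgeted allocation, or *AdWords*, advertisers with known budgets bid on queries that arrive one at a time. Each query must be assigned on arrival, and the goal is to maximize revenue. When bids are small relative to budgets, the BALANCE algorithm earns a $1-1/e$ fraction of the offline optimum, and no algorithm does better [KP00, MSVV07, BJN07]. The same ratio is optimal for fractional bipartite matching and for Display Ads with large capacities [FKM+09].

*Learning-augmented algorithms* use advice of unknown quality to improve on such bounds. They are judged by their *consistency*, which compares them with the advice, and their *robustness*, which compares them with the optimum. For allocation with one source of advice, a series of papers has studied the tradeoff between the two [MNS12, JM22, SE23, CJS25, LMP26].

A platform usually has many forecasting models and does not know which will be accurate today. Anand, Ge, Kumar, and Panigrahi [AGKP22] modeled this by $k$ experts, each suggesting a decision at every step. For online covering they showed that a factor $\Theta(\log k)$ is lost against the best expert. They left open the extension to packing problems, naming online budgeted allocation as an example.

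With several experts, even consistency alone is a problem. Budget spent on one expert's suggestions cannot be recovered when another expert turns out to be better, and following a random expert guarantees only $1/k$. A better baseline applies when each expert names one advertiser. Delete all bids except those of the suggested advertisers, and run the bounded-degree algorithm of Buchbinder, Jain, and Naor [BJN07]. This gives consistency
$$1-(1-1/k)^k=1-1/e+\Theta(1/k).$$
It is the best bound we know of. It is also optimal against the *dynamic* benchmark, which may follow a different expert at every step, by the hardness result of Azar, Cohen, and Roytman [ACR17]. For covering, the bounds of [AGKP22] are of the same order for the dynamic benchmark and for the best fixed expert. *How well can an allocation algorithm do against the best of $k$ fixed experts?*

### 1.1 Our contributions

We determine the answer up to a constant factor in the advantage over $1-1/e$. The advantage decays like $1/\log k$, exponentially more slowly than against the dynamic benchmark. All logarithms written $\log$ are to base 2.

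Our first algorithm, PORTFOLIOBALANCE (PB), solves a problem that we call *capped allocation*. It includes vertex-weighted matching, AdWords, and Display Ads (Sections 2 and 3.4).

**Theorem 1.** *Let $k\ge1$ and $0<\gamma\le 1/(2\cdot10^9\log(2k))$. For capped allocation with $k$ experts, PB is $(1-1/e+\gamma/8)$-consistent and $(1-1/e-14\gamma)$-robust. This holds for fractional allocation, and for integral allocation on $\gamma^2$-small instances.*

PB modifies BALANCE so that the attractiveness of a resource depends on how much of it the experts have used. Advice-dependent penalties of this kind, analyzed with one dual solution for both benchmarks, are due to Choo, Jin, and Shin [CJS25] in the case of one expert. We use a weighted average of the experts. The weights are updated as in boosting [LW94, FS97], and they track each expert's slack in the primal-dual analysis rather than its revenue.

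The dependence on $k$ cannot be improved.

**Theorem 2.** *For $k\ge2$, no randomized algorithm for unweighted fractional matching with $k$ experts has consistency greater than $1-1/e+12/\log k$. This holds even if the suggestions are integral, the input is one of $k$ sequences known in advance, and the best expert is optimal.*

The usual hard instance with $K$ stages has ratio $1-(1-1/K)^K$ [FN25]. Encoding it directly takes about $K^K$ experts, which gives a gap of order $\log\log k/\log k$. We let the offline vertices pass through the stages asynchronously, and then $2^{O(K)}$ experts suffice.

We have not optimized the constants in Theorems 1 and 2, and they are far apart. In particular, Theorem 1 improves numerically on $1-(1-1/k)^k$ only for very large $k$. The two theorems settle the order of the advantage.

Finally, we consider arbitrary packing constraints. If decisions are irrevocable, the trivial ratio $1/k$ is optimal (Section 5.3). We therefore allow the algorithm to discard items it accepted earlier.

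**Theorem 3.** *For general packing with preemption and $k$ experts, the optimal consistency is $\Theta(\log\log k/\log k)$. More precisely, let $m\ge2$ be an integer. If $k\le m^m$, there is a randomized $1/(23m)$-consistent algorithm. If $k\ge m^m$, no algorithm has consistency greater than $2/m$, even for linear programs with $0/1$ coefficients and unit values.*

### 1.2 Related work

**Allocation with one prediction.** Mahdian, Nazerzadeh, and Saberi [MNS12] introduced AdWords with untrusted recommendations, and Spaeh and Ene [SE23] extended their approach to Display Ads. Jin and Ma [JM22] found the optimal tradeoff for two stages. Choo, Jin, and Shin [CJS25] and Lindermayr, Megow, and Paul [LMP26] obtained better tradeoffs for many arrivals.

**Multiple predictions.** Besides [AGKP22], several papers treat minimization problems with multiple predictions. These include ski rental [GP19], load balancing and scheduling [DIL+22], metrical task systems [ACE+23], and covering against time-varying combinations of experts [KN23].

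**Combining online algorithms.** The work closest to Theorem 3 is that of Azar, Blum, Bunde, and Mansour [ABBM05]. Building on Awerbuch, Azar, Fiat, and Leighton [AAFL96], they combine $k$ admission-control algorithms into a preemptive one and lose a factor $O(\log k)$ in accepted requests. Like [AAFL96], we give an expert a probability exponential in its progress. For experts whose own decisions are irrevocable, Theorem 3 reduces the loss to $O(\log k/\log\log k)$.

**Paper outline.** Section 2 defines the problems. Section 3 presents PB and proves Theorem 1. Section 4 gives the algorithm for general packing. Section 5 contains the hardness results, and Section 6 lists open problems.

## 2 Preliminaries

**Capped allocation.** There is a finite set $R$ of resources with weights $B_r>0$. Queries $t=1,\dots,T$ arrive in order, with $T$ unknown. Query $t$ reveals a finite nonempty set $Z_t\subseteq\mathbb R_{\ge0}^R$ of *options*, and the algorithm irrevocably picks $z_t\in Z_t$. Its value is
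$$\mathsf{ALG}=\sum_r B_r\min\Big\{1,\sum_t z_{tr}\Big\}.$$
The instance is *$\varepsilon$-small* if every entry of every option is at most $\varepsilon$. In the *fractional* problem the algorithm may pick any $z_t\in\operatorname{conv}(Z_t)$. This capped objective is close to the whole-page model of [DHK+16].

**AdWords and matching.** In AdWords the resources are the advertisers, and $B_r$ is the budget of $r$. Query $t$ has the zero option and, for each advertiser $r$ with bid $b_{tr}$, an option with the single nonzero entry $b_{tr}/B_r$. Being $\varepsilon$-small is then the usual small-bids assumption. Vertex-weighted matching is the case $b_{tr}\in\{0,B_r\}$.

**Advice.** A *plan* is a sequence $\hat a_t\in\operatorname{conv}(Z_t)$. Each expert $i\in[k]$ follows a plan and reveals its $t$-th entry together with query $t$. For a plan, define the capped loads and their increments by
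$$A_r^t=\min\Big\{1,\sum_{s\le t}\hat a_{sr}\Big\},\qquad a_{tr}=A_r^t-A_r^{t-1}.$$
The value of the plan is $\sum_{t,r}B_ra_{tr}$. Since $0\le a_t\le\hat a_t$, every linear function $f$ with nonnegative coefficients satisfies
$$f(a_t)\le\max_{z\in Z_t}f(z).\tag{1}$$
For expert $i$ we write $A_{ir}^t$, $a_{it}$, and $V_i$ for its loads, increments, and value.

**General packing.** Items $j$ arrive in order, with values $v_j\ge0$. A solution $x$ must lie in a downward-closed subset of $[0,1]^{\text{items}}$, such as a packing polytope or its integer points. When item $j$ arrives, each expert $i$ irrevocably announces an amount $a_{ij}$. The vector $a_i$ is feasible and has value $V_i=\sum_jv_ja_{ij}$. The algorithm sets $x_j$ when $j$ arrives and must stay feasible at all times. With *preemption*, it may later decrease $x_j$. Its value is $\sum_jv_jx_j$ at the end.

**Performance measures.** Let $\mathsf{ADVICE}=\max_iV_i$. In capped allocation, let $\mathsf{OPT}$ be the largest value of a plan. Inputs and suggestions are chosen by an oblivious adversary.

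**Definition 4.** An algorithm is *$c$-consistent* if $\mathbb E[\mathsf{ALG}]\ge c\cdot\mathsf{ADVICE}$ on every input. It is *$c$-robust* if $\mathbb E[\mathsf{ALG}]\ge c\cdot\mathsf{OPT}$ on every input.

## 3 Capped allocation with multiple predictions

We describe PB for $\varepsilon$-small instances with $\varepsilon\le\gamma^2$. The fractional case follows in Section 3.4. Throughout, $\gamma$ is as in Theorem 1 and $\theta=500\gamma$.

**Algorithm description.** Let $X_r^t$ be the load of resource $r$ after step $t$, where we stop counting once the load reaches 1. That is, $X^0_r=0$, and $X_r^t=X_r^{t-1}+z_{tr}$ if $X_r^{t-1}<1$, and $X_r^t=X_r^{t-1}$ otherwise. At step $t$, resource $r$ is

- *light* if $X_r^{t-1}<1/200$,
- *heavy* if $1/200\le X_r^{t-1}<1$,
- *full* if $X_r^{t-1}\ge1$.

Let $L_t$ and $H_t$ be the sets of light and heavy resources.

BALANCE values a unit of a resource at load $x$ by $h(x)=1-e^{x-1}$. We use the perturbed *offer*
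$$p(x)=\begin{cases}h(x)+20\gamma,&0\le x<1/200,\\(1-\gamma)h(x),&1/200\le x<1,\\0,&x\ge1.\end{cases}$$
Write $p_{tr}=p(X_r^{t-1})$ and
$$P_t(z)=\sum_rB_rp_{tr}z_r,\qquad \beta_t=\max_{z\in Z_t}P_t(z).$$
Let $P_t^L$ and $P_t^H$ be the parts of $P_t$ that come from $L_t$ and $H_t$, so that $P_t=P_t^L+P_t^H$.

Once $z_t$ is chosen, the *overlap* and the *slack* of expert $i$ at step $t$ are
$$o_{it}=\sum_{r\in H_t}B_rA_{ir}^tz_{tr},\qquad s_{it}=\big(\beta_t-P_t(a_{it})\big)+19\gamma P_t^L(a_{it})+\tfrac13o_{it}.$$
All three terms of $s_{it}$ are nonnegative, the first by (1).

Time is divided into *phases*, and phases into *epochs*. The algorithm maintains a scale $n$, initially 0, and expert weights $w_i$ that sum to 1. At the start of an epoch, every expert becomes *active* and its *account* is set to zero. Step $t$ proceeds as follows.

1. Let $N_t=\sum_{r\notin L_t}B_r$. If $N_t=0$, pick an option maximizing $P_t$ and skip the remaining instructions.
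2. If $N_t>n$, set $n=2N_t$ and $\sigma=\theta^2n$, and reset the weights to $1/k$. This starts a new phase and a new epoch.
3. Define
$$D_{tr}=\min\Big\{\theta,\sum_{i\text{ active}}w_iA_{ir}^t\Big\},\qquad Q_t(z)=\sum_{r\in H_t}B_rD_{tr}z_r.$$
Pick $z_t\in Z_t$ maximizing $P_t(z)+Q_t(z)/30$.
4. Add $s_{it}$ to the account of each active expert. An expert whose account is at least $\sigma$ becomes inactive.
5. If the active experts have total weight at most $1/2$, the epoch is *completed*. Halve the weights of the inactive experts, renormalize, and start a new epoch.

Each step takes time polynomial in $k$, $|R|$, and $|Z_t|$.

**Intuition behind the algorithm.** The standard analysis of BALANCE is tight against a plan only if the algorithm stops using each resource as soon as the plan has used it. Overlap therefore produces slack, and the bonus $Q_t$ rewards overlap with the active experts.

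Suppose that during an epoch the active experts place volume $v$ on resources of total weight $n$. The bonuses grow with this volume, and the experts collect slack of order $v^2/n$. So an epoch with threshold $\theta^2n$ lasts for volume $O(\theta n)$, and yields slack $\Omega(\theta)$ per unit of volume. Reweighting spreads this slack to all experts, at a cost of $O(\log k)$ epochs, or $O(\theta^2n\log k)$. For $\theta$ a small multiple of $1/\log k$, the gain outweighs the cost.

This argument needs $n=O(\mathsf{ALG})$, so it applies only to resources that already carry a constant load. The increased offer on light resources handles the others.

Section 3.1 expresses the algorithm's value in terms of slack. Sections 3.2 and 3.3 prove consistency and robustness.

### 3.1 Primal-dual analysis

The function $p$ is nonincreasing and takes values in $[0,1]$. On heavy resources, $1-p_{tr}\ge1/e>1/3$. Define
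$$G(x)=\int_0^x(1-p(y))\,dy,\qquad\rho=G(1)\le 1.$$

**Lemma 5.** *We have $\rho\ge1-1/e+\gamma/4$, and*
$$G(x)+p(x)\ge\begin{cases}\rho+19\gamma\,p(x),&x<1/200,\\\rho-2\gamma\,p(x),&1/200\le x<1,\\\rho,&x\ge1.\end{cases}$$

*Proof.* On $[0,1)$ we have $p\le(1-\gamma)h+21\gamma\cdot\mathbf 1[x<1/200]$, and $\int_0^1h=1/e$. Hence
$$\rho=1-\int_0^1p\ \ge\ 1-\frac1e+\gamma\Big(\frac1e-\frac{21}{200}\Big)\ \ge\ 1-\frac1e+\frac\gamma4.$$
For $x<1$ we use the identities
$$G(x)+p(x)=\rho-(1-x)+\int_x^1p+p(x),\qquad\int_x^1h+h(x)=1-x.$$

If $x<1/200$, then $p\ge(1-\gamma)h$ on $[x,1)$ and $p(x)\ge(1-\gamma)h(x)+20\gamma$. Thus $G(x)+p(x)\ge\rho+19\gamma$, and $p(x)\le1$ gives the claim.

If $1/200\le x<1$, the identities give $G(x)+p(x)=\rho-\gamma(1-x)$. By concavity $h(x)\ge(1-1/e)(1-x)$, so $1-x\le2p(x)$.

The case $x\ge1$ holds because $G$ is nondecreasing. ∎

**Construction of dual variables.** As in [BJN07], each unit of value is split between the query and the resource. Query $t$ receives $P_t(z_t)$. By the end of step $t$, resource $r$ has received $B_r\alpha_r^t$, where
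$$\alpha_r^t=\sum_{s\le t}(X_r^s-X_r^{s-1})(1-p_{sr}).$$
Let $M=\sum_rB_rX_r^T$. Since $p_{tr}=0$ on full resources and $X_r^T\le1+\varepsilon$,
$$M=\sum_tP_t(z_t)+\sum_rB_r\alpha_r^T,\qquad M\le(1+\varepsilon)\mathsf{ALG}.\tag{2}$$
The quantity $\alpha_r^t$ is a left Riemann sum, with mesh at most $\varepsilon$, of a nondecreasing function with values in $[0,1]$. Therefore
$$\alpha_r^t\ge G(X_r^t)-\varepsilon.\tag{3}$$

**Lemma 6.** *For every plan, with loads $A^t$, increments $a_t$, and value $V$,*
$$M\ge(\rho-\varepsilon)V+\sum_t\Big[P_t(z_t)-P_t(a_t)+19\gamma P_t^L(a_t)-2\gamma P_t^H(a_t)+\frac13\sum_{r\in H_t}B_rA_r^tz_{tr}\Big].$$

*Proof.* Since $A_r^T\le1$, summation by parts gives
$$\alpha_r^T\ge A_r^T\alpha_r^T=\sum_ta_{tr}\alpha_r^{t-1}+\sum_tA_r^t(\alpha_r^t-\alpha_r^{t-1}).$$
Multiply by $B_r$ and sum over $r$. By (3) and Lemma 5, step $t$ contributes to the first sum at least
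$$(\rho-\varepsilon)\sum_rB_ra_{tr}-P_t(a_t)+19\gamma P_t^L(a_t)-2\gamma P_t^H(a_t).$$
The terms of the second sum are nonnegative, and $\alpha_r^t-\alpha_r^{t-1}\ge z_{tr}/3$ for $r\in H_t$. Substituting into (2) proves the lemma. ∎

Define
$$c_t=\beta_t-P_t(z_t),\qquad d_t=\max_{j\in[k]}P_t^H(a_{jt}).$$
Here $c_t$ is the cost of departing from the best offer, and $2\gamma d_t$ bounds the cost of the reduced offer on heavy resources. Applied to expert $i$, Lemma 6 gives
$$M\ge(\rho-\varepsilon)V_i+\sum_t(s_{it}-c_t-2\gamma d_t).\tag{4}$$
Before the first phase, $c_t=d_t=0$.

### 3.2 Consistency analysis

We show that the slack in (4) pays for the costs, up to a small error. Comparing $z_t$ with a maximizer of $P_t$ in instruction 3 gives
$$c_t\le Q_t(z_t)/30.\tag{5}$$
Comparing it with $a_{it}$, which (1) allows, gives
$$Q_t(a_{it})\le30\big(\beta_t-P_t(a_{it})\big)+Q_t(z_t)\le30s_{it}+Q_t(z_t).\tag{6}$$

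Fix a nonempty epoch, completed or not, and let $I$ be its set of steps. The values $n$, $\sigma$, and $w$ are constant during the epoch. A resource that is not light never becomes light again. So the resources that are heavy at some step of $I$ have total weight at most $n$. Also, $\varepsilon n\le\sigma$.

**Lemma 7.** $\sum_{t\in I}Q_t(z_t)\le4\sigma$.

*Proof.* By definition, $Q_t(z_t)\le\sum_iw_io_{it}$, where the sum is over the experts active at the start of step $t$. Fix an expert $i$ and consider the steps of $I$ that it starts as an active expert. Excluding the last of them, its slack sums to less than $\sigma$, so its overlap sums to at most $3\sigma$. In the last one, its overlap is at most $\varepsilon n\le\sigma$. Averaging with the weights $w_i$ proves the lemma. ∎

The next lemma bounds the length of an epoch.

**Lemma 8.** $\displaystyle\sum_{t\in I}d_t\le\frac{\sigma}{19\gamma}+\frac{35\sigma}{\theta}+\sigma$.

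*Proof.* The last step of $I$ contributes at most $\varepsilon n\le\sigma$. Let $I'$ consist of the other steps. Let $F$ be the set of experts active at the start of the last step. Then $w(F)>1/2$, and every $i\in F$ is active throughout $I'$ and satisfies $\sum_{t\in I'}s_{it}<\sigma$. Define
$$u_i=\sum_{t\in I'}\sum_{r\in H_t}B_ra_{itr}.$$
We claim that some $i\in F$ has $u_i\le35\sigma/\theta$.

For each resource $r$, let
$$Y_r^t=\sum_{i\in F}w_i\sum_{\substack{s\in I',\ s\le t\\ r\in H_s}}a_{isr},$$
and let $Y_r$ be its final value. For $t\in I'$ we have $D_{tr}\ge\min\{\theta,Y_r^t\}$. Hence
$$\sum_{t\in I'}\sum_{i\in F}w_iQ_t(a_{it})\ge\sum_rB_r\sum_{t\in I'}\min\{\theta,Y_r^t\}(Y_r^t-Y_r^{t-1})\ge\sum_rB_r\int_0^{Y_r}\min\{\theta,y\}\,dy.$$
Each integral is at least $\theta Y_r-\theta^2/2$. The resources with $Y_r>0$ have total weight at most $n$. The right-hand side is therefore at least
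$$\theta\sum_{i\in F}w_iu_i-\sigma/2.$$
By (6) and Lemma 7, the left-hand side is at most $34\sigma\,w(F)$. Since $w(F)>1/2$, we obtain $\theta\sum_{i\in F}w_iu_i\le35\sigma\,w(F)$. This proves the claim.

Fix such an expert $i$. For $t\in I'$, using (1), $19\gamma\le1$, and $p\le1$,
$$d_t\le\beta_t=\big(\beta_t-P_t(a_{it})\big)+P_t^L(a_{it})+P_t^H(a_{it})\le\frac{s_{it}}{19\gamma}+\sum_{r\in H_t}B_ra_{itr}.$$
Summing over $I'$ gives at most $\sigma/(19\gamma)+35\sigma/\theta$. ∎

By (5), Lemmas 7 and 8, and $\theta=500\gamma$, the total cost of an epoch is
$$\sum_{t\in I}(c_t+2\gamma d_t)\le\Big(\frac4{30}+\frac2{19}+\frac{70}{500}+2\gamma\Big)\sigma\le0.4\,\sigma.\tag{7}$$

**Lemma 9.** *For every phase and every expert $i$,*
$$\sum_{t\text{ in the phase}}(s_{it}-c_t-2\gamma d_t)\ge-\sigma\log(2k).$$

*Proof.* Suppose the phase has $E$ completed epochs, and expert $i$ becomes inactive in $E_i$ of them. Consider the weights without renormalization, starting from 1. Each completed epoch halves experts that hold at least half of the total, so it multiplies the total by at most $3/4$. Thus $2^{-E_i}\le k(3/4)^E$. Since $\log(4/3)>0.4$,
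$$E_i\ge0.4E-\log k.$$
The slack of expert $i$ in the phase is at least $\sigma E_i$. The phase has at most $E+1$ epochs, so by (7) its cost is at most $0.4\sigma(E+1)$. The difference is at least $-\sigma(\log k+0.4)$. ∎

*Proof of the consistency in Theorem 1.* The scale $n$ more than doubles from one phase to the next. Every resource that is not light contributes at least $B_r/200$ to $\mathsf{ALG}$, so the last scale is at most $400\,\mathsf{ALG}$. All scales together sum to at most $800\,\mathsf{ALG}$. By Lemma 9 and the bound on $\gamma$,
$$\sum_t(s_{it}-c_t-2\gamma d_t)\ge-800\theta^2\log(2k)\,\mathsf{ALG}=-2\cdot10^8\gamma^2\log(2k)\,\mathsf{ALG}\ge-\frac\gamma{10}\mathsf{ALG}.$$
With (2) and (4), this gives $(1+\varepsilon+\gamma/10)\mathsf{ALG}\ge(\rho-\varepsilon)V_i$ for every $i$. By Lemma 5 and $\varepsilon\le\gamma^2$,
$$\mathsf{ALG}\ge\Big(\rho-2\varepsilon-\frac\gamma{10}\Big)V_i\ge\Big(1-\frac1e+\frac\gamma8\Big)V_i.\qquad∎$$

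### 3.3 Robustness analysis

*Proof of the robustness in Theorem 1.* Apply Lemma 6 to an optimal plan. By (1), $P_t(z_t)-P_t(a_t)\ge-c_t$. Also $\sum_tP_t^H(a_t)\le\mathsf{OPT}$. Dropping the nonnegative terms,
$$M\ge(\rho-\varepsilon-2\gamma)\mathsf{OPT}-\sum_tc_t.$$
Since $D_{tr}\le\theta$, we have $\sum_tQ_t(z_t)\le\theta M$. Hence $\sum_tc_t\le17\gamma M$ by (5). Using (2) and $\rho-\varepsilon\ge1-1/e$,
$$\mathsf{ALG}\ge\frac{1-1/e-2\gamma}{(1+\varepsilon)(1+17\gamma)}\,\mathsf{OPT}\ge\Big(1-\frac1e-14\gamma\Big)\mathsf{OPT}.\qquad∎$$

### 3.4 Extension to fractional allocation and Display Ads

**Fractional allocation.** Given query $t$, choose an integer $q$ such that all entries of $Z_t/q$ are at most $\gamma^2$. Feed PB $q$ copies of the query, each with option set $Z_t/q$ and with the suggestions divided by $q$. The sum of its $q$ choices lies in $\operatorname{conv}(Z_t)$, and we output this sum. Neither $\mathsf{OPT}$ nor any $V_i$ changes. This completes the proof of Theorem 1. For matching with the largest permitted $\gamma$, it suffices to take $q=O(\log^2(2k))$.

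**Display Ads.** Here advertiser $u$ has a capacity $C_u$ and pays for the $C_u$ most valuable impressions assigned to it. Let $y_1<y_2<\cdots$ be the distinct positive values of impressions to $u$, and let $y_0=0$. Create a resource $(u,j)$ of weight $C_u(y_j-y_{j-1})$ for each $j\ge1$. Assigning an impression of value $y$ to $u$ adds $1/C_u$ to every $(u,j)$ with $y_j\le y$. The capped objective then equals the revenue, and the instance is $(1/\min_uC_u)$-small.

The values $y_j$ need not be known in advance. A new value either creates an unused resource or splits a resource into two with the same history. Neither operation changes any of the weighted sums used by PB. So Theorem 1 applies whenever all capacities are at least $\gamma^{-2}$.

## 4 General packing with preemption

We now prove the first part of Theorem 3: if $m\ge2$ and $k\le m^m$, there is a $1/(23m)$-consistent algorithm. The algorithm always holds part of one expert's solution, so it is feasible by downward closure.

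**Algorithm description.** Let $q=1+1/m$, and let $V_i(j)$ be the value of expert $i$ after item $j$. Do nothing until the first item after which some expert has positive value. Rescale all values so that $\max_iV_i(j)=q^{2m}$ at that item.

For an integer $\ell\ge0$, *segment* $(i,\ell)$ consists of the items $j$ for which $[V_i(j-1),V_i(j)]$ meets $(q^\ell,q^{\ell+1})$. We call $\ell$ its *level*. The segment *finishes* when the value of expert $i$ reaches $q^{\ell+1}$. At that point, expert $i$'s amounts on its items are worth at least $q^{\ell+1}-q^\ell=q^\ell/m$. Let $\ell_i$ be the number of finished segments of expert $i$.

The algorithm's state is a random segment. In state $(i,\ell)$ it holds $x_j=a_{ij}$ on the items of that segment that have arrived, and $x_j=0$ elsewhere. The distribution of the state has two parts, each of mass $1/2$.

- The *running* part gives segment $(i,\ell_i)$ probability $\pi_i=m^{\ell_i}/(2\Phi)$, where $\Phi=\sum_{i'}m^{\ell_{i'}}$.
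- The *stored* part is supported on finished segments and on an empty dummy segment of level $-1$. Initially it is all on the dummy.

When an item arrives, process the segments that it finishes one at a time, in increasing order of level for each expert. When $(i,\ell_i)$ finishes, do the following.

1. Move its mass $\pi_i$ to the stored part.
2. Remove mass $\pi_i$ from the stored part, lowest levels first.
3. Increase $\ell_i$ by one and recompute the running part.

**Lemma 10.** *This process can be implemented online with preemption.*

*Proof.* An update increases $\Phi$. So the only segment whose probability increases is the new running segment of expert $i$. We realize the update as follows. If the probability of the current state drops from $\pi$ to $\pi'$, jump to the new segment with probability $1-\pi'/\pi$, and otherwise stay. This maintains the required distribution.

The new segment contains no item earlier than the current one. A jump therefore only discards old items and sets the amount of the current item. The initial state is drawn before any item of positive suggested value is decided, so it is legal too. ∎

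**Lemma 11.** *Let $\ell^*=\max_i\ell_i$ at the end of the input, and let $\ell_0=\ell^*-2m$. With probability at least $1/2$, the final state is a finished segment of level at least $\ell_0$.*

*Proof.* The rescaling ensures $\ell_0\ge0$. Consider
$$\Psi=\sum_im^{\max\{\ell_i,\ell_0\}}\ge\Phi.$$
It starts at $km^{\ell_0}$ and ends at no less than $m^{\ell^*}$. It therefore grows by a factor of at least $m^{2m}/k\ge m^m$.

Finishing a segment of level below $\ell_0$ does not change $\Psi$. Finishing $(i,\ell)$ with $\ell\ge\ell_0$ multiplies it by
$$1+(m-1)m^\ell/\Psi\le\exp\big(2(m-1)\pi_i\big).$$
So the total mass moved to the stored part at levels at least $\ell_0$ is at least $m\ln m/(2(m-1))\ge1/2$. Mass is removed lowest level first. Hence the whole stored part ends on those levels. ∎

*Proof of the first part of Theorem 3.* If no expert ever has positive value, there is nothing to prove. Otherwise $\mathsf{ADVICE}<q^{\ell^*+1}$, and Lemma 11 gives
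$$\mathbb E[\mathsf{ALG}]\ge\frac{q^{\ell_0}}{2m}\ge\frac{\mathsf{ADVICE}}{2m\,q^{2m+1}}\ge\frac{\mathsf{ADVICE}}{3e^2m}\ge\frac{\mathsf{ADVICE}}{23m}.\qquad∎$$

If the feasible set is convex, holding the expected solution gives a deterministic algorithm with the same guarantee.

## 5 Upper bounds on consistency

We prove Theorem 2 in Sections 5.1 and 5.2, and treat general packing in Section 5.3. Theorem 2 also applies to AdWords with small bids and to Display Ads with large capacities. Indeed, splitting each online vertex into many small copies turns an algorithm for either problem into a fractional matching algorithm.

### 5.1 Description of the adversary

Let $K=2^b$ with $b\ge1$. The offline vertices are the tuples
$$u=(u_1,\dots,u_K),\qquad u_\ell\in\{0,1\}^b.$$
There are $N=K^K$ of them. The adversary draws independent fair bits $\omega_1,\omega_2,\dots$.

**Attempts.** Each offline vertex makes up to $K$ *attempts*, and its first attempt starts at time 0. Suppose its $\ell$-th attempt starts at time $\tau$. Compare $u_\ell$ with $\omega_{\tau+1}\cdots\omega_{\tau+b}$, one bit at a time.

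- If all $b$ bits agree, the attempt *succeeds* and $u$ makes no more attempts.
- Otherwise, let $\omega_{\tau'}$ be the first bit that disagrees. The attempt *fails*. If $\ell<K$, the next attempt starts at time $\tau'$.

Call $u$ a *survivor* if all $K$ attempts fail. Call it *late* if one of its attempts starts after time $4K$.

Let $S_{\tau,\ell}$ be the set of vertices whose $\ell$-th attempt starts at time $\tau$. This set is determined by $\omega_1,\dots,\omega_\tau$, and membership in it depends only on $u_1,\dots,u_{\ell-1}$. So for every $\omega$, exactly a $1/K$ fraction of $S_{\tau,\ell}$ succeeds in that attempt.

**Arrivals.** There are rounds $\tau=0,\dots,4K$. In round $\tau$, for each $\ell\in[K]$, a group of $|S_{\tau,\ell}|/K$ online vertices arrives. Each of them is adjacent to exactly the vertices of $S_{\tau,\ell}$.

A final round follows. For every $u$ that has no successful attempt starting by time $4K$, one online vertex arrives that is adjacent only to $u$.

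Match each group to the vertices that succeed in the corresponding attempt, and use the edges of the final round for the rest. This is a perfect matching, of size $N$. The input depends only on the first $4K+b$ bits.

**Experts.** There is one expert for each string $\nu\in\{0,1\}^{4K+b}$. Expert $\nu$ fixes a perfect matching of the input generated by $\nu$. In round $\tau$, it follows this matching if $\nu$ and $\omega$ agree on the first $\tau$ bits, and otherwise suggests nothing. In the final round, it follows the matching only if all its bits agree with $\omega$.

There are $K\cdot16^K$ experts, and the best has value $N$. Everything the algorithm sees up to the end of round $\tau$ is determined by $\omega_1,\dots,\omega_\tau$.

### 5.2 Proof of Theorem 2

**Lemma 12.** *Each offline vertex is late with probability at most $e^{-K/2}$.*

*Proof.* Fix $u$. While $u$ is making attempts, each new bit disagrees with the bit it is compared to with probability $1/2$, independently of the past. Extend these indicators by independent fair coins after $u$ stops. If $u$ is late, it is making attempts throughout the first $4K$ bits, and fewer than $K$ of them disagree. By Hoeffding's inequality, this has probability at most $\exp(-2K^2/(4K))$. ∎

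**Lemma 13.** *Every fractional algorithm satisfies*
$$\mathbb E[\mathsf{ALG}]\le\big(1-(1-1/K)^K+e^{-K/2}\big)N.$$

*Proof.* Fix the algorithm's random choices, and put $\lambda=1-1/K$. Let $y_{\tau\ell u}$ be the amount sent to $u$ by the group $(\tau,\ell)$.

Every vertex with a neighbor in the final round is a survivor or late. Each survivor or late vertex contributes at most 1 to $\mathsf{ALG}$. Every other vertex contributes at most what the groups send to it. Therefore
$$\mathsf{ALG}\le\#\{\text{survivors}\}+\#\{\text{late}\}+\sum_{\tau\le4K}\sum_\ell\sum_{u\in S_{\tau,\ell}}y_{\tau\ell u}\,\mathbf 1[u\text{ is not a survivor}].$$

Given the bits up to its start, an attempt succeeds with probability $1/K$. The expected number of survivors is thus $\lambda^KN$, and $\sum_\tau\mathbb E|S_{\tau,\ell}|=\lambda^{\ell-1}N$.

Now condition on $\omega_1,\dots,\omega_\tau$. This fixes $S_{\tau,\ell}$ and the amounts $y_{\tau\ell u}$, which sum to at most $|S_{\tau,\ell}|/K$. Each $u\in S_{\tau,\ell}$ is a survivor with conditional probability $\lambda^{K-\ell+1}$. With Lemma 12,
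$$\frac{\mathbb E[\mathsf{ALG}]}N\le\lambda^K+e^{-K/2}+\sum_{\ell=1}^K\frac{\lambda^{\ell-1}}K\big(1-\lambda^{K-\ell+1}\big).$$
The last sum equals $(1-\lambda^K)-\lambda^K$, which proves the lemma. ∎

*Proof of Theorem 2.* The bound is trivial for $k<2^{10}$. Otherwise, let $K\ge2$ be the largest power of two with $32^K\le k$. Then $K>(\log k)/10$ and $K\cdot16^K\le k$. Use the construction above, duplicating experts to obtain exactly $k$.

We have $(1-1/K)^K\ge(1-1/K)/e$ and $e^{-K/2}\le2/(eK)$. By Lemma 13, on some input the ratio to the best expert is at most
$$1-\frac1e+\frac3{eK}\le1-\frac1e+\frac{12}{\log k}.\qquad∎$$

### 5.3 General packing

*Proof of the second part of Theorem 3.* Take a complete $m$-ary tree of depth $m$. Its non-root nodes are potential items, each of value 1. For every antichain $S$ of the tree, impose the constraint $\sum_{j\in S}x_j\le1$.

Choose a uniformly random leaf $\nu^*$. In round $s=1,\dots,m$, the children of the depth-$(s-1)$ ancestor of $\nu^*$ arrive. There is one expert for each leaf $\nu$, and it accepts the arriving items on the path from the root to $\nu$. A path meets an antichain at most once, so every expert is feasible. Expert $\nu^*$ has value $m$.

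The arrived items off the path to $\nu^*$ form an antichain, so they contribute at most 1 to the algorithm. At the end of round $s$, the algorithm holds a total of at most 1 on the $m$ new items. Given what it has seen, each of them is equally likely to lie on the path. Its expected amount of the path item is therefore at most $1/m$, and this amount never increases.

Hence $\mathbb E[\mathsf{ALG}]\le1+m\cdot(1/m)=2$, and the consistency is at most $2/m$. Since $m^m=k$ corresponds to $m=\Theta(\log k/\log\log k)$, the two parts of the theorem match up to a constant factor. ∎

**Without preemption.** Consider the single constraint $\sum_jx_j\le1$. Item $j\in[k]$ has value $W^j$, and expert $j$ accepts only item $j$. The input may stop after any item. A $c$-consistent algorithm must have $\mathbb E[x_j]\ge c-1/W$ for every $j$. Letting $W\to\infty$ gives $c\le1/k$, which is attained by following a random expert.

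## 6 Conclusion and Open Problems

We determined how the guarantee against the best of $k$ experts depends on $k$, both for capped allocation and for general packing with preemption. In capped allocation the advantage over $1-1/e$ is $\Theta(1/\log k)$. In general packing the ratio is $\Theta(\log\log k/\log k)$.

Several questions remain. The first is the leading constant in the $1/\log k$ term, together with sharp bounds for small $k$. The second is whether the same advantage is possible with robustness exactly $1-1/e$, since PB gives up $O(\gamma)$. Finally, our integral guarantee requires small bids, and we do not know whether it extends to integral matching with unit capacities.
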